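\documentclass[10pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}
\renewcommand{\thetheorem}{\Alph{theorem}}
\newtheorem*{proposition*}{Proposition}
\newtheorem*{lemma*}{Lemma}
\theoremstyle{definition}
\newtheorem*{definition*}{Definition}
\newcommand{\R}{\mathbb{R}}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\eps}{\varepsilon}
\date{}

\begin{document}
\begin{flushleft}
{\Large\textbf{Selection of hyperbolic planforms by localized perturbations in the structure tensor model of visual edges and textures}}
\end{flushleft}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\section*{Abstract}
Chossat and Faugeras predicted that a neural population encoding the structure tensor forms periodic patterns in the hyperbolic plane, called H-planforms. The stability of these patterns has been studied against perturbations with the same periodicity. We determine it against all square integrable perturbations of the plane. For every lattice, a pattern that bifurcates at the instability threshold is nonlinearly and exponentially stable if its kurtosis is less than $3$, and unstable if its kurtosis is greater than $3$. We then construct, for every critical wave number $\lambda_c$, a lattice whose patterns bifurcate exactly at the threshold, and we obtain stable patterns whenever $0\le\lambda_c\le3$. Published values of the spectrum of the octagonal lattice imply that all its lowest planforms pass the test. In the full three-dimensional space of structure tensors, stable patterns exist for every critical wave number when the connectivity is a function of the Laplacian.

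\section*{Author summary}
A pattern of neural activity can only be observed if it survives small disturbances, and a disturbance has no reason to share its symmetries. In the hyperbolic model of texture perception infinitely many periodic patterns compete. We show that, close to the threshold, their resistance to localized disturbances depends on one number, the normalized fourth moment of the activity. A pattern survives when this number is smaller than for Gaussian noise. The reason is that negative curvature forces a slowly evolving disturbance to spread evenly over the periodic cell, so that it only senses averages.

\section*{Introduction}
The structure tensor of an image is a positive definite $2\times2$ matrix that summarizes its local edges and textures. Chossat and Faugeras \cite{CF} proposed that a hypercolumn of the visual cortex represents this tensor, and wrote a Wilson--Cowan equation on the tensors of determinant one, which form the Poincar\'e disk $D$. Their bifurcation analysis produced waves that are constant along horocycles and steady patterns that are invariant under a discrete group. The steady patterns of the octagonal group were later classified \cite{CFF,FC,CFaye}.

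Three questions raised in \cite{CF} concern us here. Is there a lattice that carries the critical wave number? Which of the many possible patterns are preferred, if any? What happens when the determinant is allowed to vary? A reduction to one compact quotient of $D$ cannot settle the second question, since it discards the continuum of modes that become unstable together with the pattern.

We keep this continuum. Theorem~\ref{A} gives the leading term of the growth rate of the most dangerous square integrable perturbation, for any lattice and any multiplicity of the critical eigenvalue. Theorem~\ref{B} answers the first question and shows that both signs of the growth rate occur. Theorems~\ref{C} and~\ref{D} treat the octagonal lattice and the whole set of structure tensors.

\section*{Methods}
\subsection*{The structure tensor equation}
We give $D$ the metric of curvature $-1$, with distance $d$, area element $dm$ and Laplace--Beltrami operator $\Delta$. Distances are twice those of \cite{CF}. The centered sigmoid used there is a multiple of a hyperbolic tangent, so after rescaling the potential the equation without input is
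\begin{equation}\label{eq:field}
V_\tau=-V+\mu W\tanh V,\qquad Wf(z)=\int_D w(d(z,z'))f(z')\,dm(z'),
\end{equation}
where $\mu>0$ is the slope of the sigmoid. We assume that $w$ is real and continuous, with $|w(r)|\le Ce^{-\beta r}$ for some $\beta>1$. This includes differences of Gaussians. The kernel is then integrable and square integrable, so $W$ is bounded on $L^2(D)$ and from $L^1(D)$ to $L^2(D)$. Functions are real, and $(\cdot,\cdot)$ and $\|\cdot\|$ refer to $L^2(D)$.

We use the following facts from harmonic analysis \cite{Hel}. There is a continuous real function $F$ on $[0,\infty)$, tending to $0$ at infinity, such that $W\Psi=F(\Lambda)\Psi$ whenever $\Psi$ is bounded and $-\Delta\Psi=\Lambda\Psi$. On $L^2(D)$ the spectrum of $-\Delta$ is $[1/4,\infty)$ and $W=F(-\Delta)$. The wave number $\lambda$ of \cite{CF} corresponds to $\Lambda=(1+\lambda^2)/4$.

Throughout, we assume that the maximum $F_c$ of $F$ on $[1/4,\infty)$ is positive and is attained at a single point
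\[
\Lambda_c=\frac{1+\lambda_c^2}{4},\qquad \lambda_c\ge0 .
\]
The state $V=0$ loses its stability in $L^2(D)$ at the threshold $\mu_c=1/F_c$.

\subsection*{Periodic patterns and their stability}
A \emph{lattice} is a discrete group $\Gamma$ of isometries of $D$ with a compact fundamental domain. It may contain reflections. We write $\av{h}$ for the mean of a $\Gamma$-periodic function over a fundamental domain. The periodized kernel $\sum_{\gamma\in\Gamma}w(d(z,\gamma z'))$ is continuous, hence $W$ is compact from $L^2(D/\Gamma)$ to $C(D/\Gamma)$.

\begin{definition*}
A \emph{pattern} is a nonzero, continuous, $\Gamma$-periodic equilibrium $V$ of \eqref{eq:field}. Its \emph{kurtosis} is $\kappa(V)=\av{V^4}/\av{V^2}^2$. It is \emph{stable} if there are $C,c>0$ such that every solution $V+v(\tau)$ with $\|v(0)\|$ small enough satisfies $\|v(\tau)\|\le Ce^{-c\tau}\|v(0)\|$. It is \emph{unstable} if $v=0$ is not Lyapunov stable in $L^2(D)$.
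\end{definition*}

No symmetry is imposed on $v$. Setting $p=1/\cosh V$, we have
\[
v_\tau=Lv+\mu WN(v),\qquad L=-1+\mu Wp^2,\qquad |N(v)|\le v^2 .
\]
The operator $pLp^{-1}=-1+\mu\,pWp$ is self-adjoint. The spectrum of $L$ is therefore real, and its largest element is
\begin{equation}\label{eq:sigma}
\sigma(V)=-1+\mu\sup_{\|f\|=1}\frac{(Wf,f)}{1+\int_D f^2\sinh^2V\,dm}.
\end{equation}
Since $W$ maps $L^1$ to $L^2$, the nonlinear term has norm $O(\|v\|^2)$. For a Lipschitz equation $v_\tau=Lv+O(\|v\|^2)$ in a Banach space, with $L$ bounded, the origin is exponentially stable if the spectrum of $L$ lies in the open left half-plane, and unstable if it meets the open right half-plane \cite[Chapter VII]{DK}. Thus $V$ is stable if $\sigma(V)<0$ and unstable if $\sigma(V)>0$.

We also need Furstenberg's theorem that the horocycle flow of a compact hyperbolic surface is uniquely ergodic \cite{Fur}. We apply it to an orientation preserving, torsion-free subgroup of finite index in $\Gamma$. It says that the means of a continuous $\Gamma$-periodic function $h$ over horocyclic arcs of length $T$ converge to $\av h$ as $T\to\infty$, uniformly with respect to the arc.

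\section*{Results}
\subsection*{Critical perturbations are almost constant along horocycles}
Invariance along horocycles is a simplifying assumption in \cite{CF}. We show that square integrable perturbations near the critical wave number satisfy it approximately, whatever their shape, and draw the following consequence.

\begin{proposition*}
Let $\|f_n\|=1$ and $(Wf_n,f_n)\to F_c$. Then for every lattice $\Gamma$ and every continuous $\Gamma$-periodic function $h$,
\[
\int_D hf_n^2\,dm\longrightarrow\av h .
\]
\end{proposition*}

\begin{proof}
In horocyclic coordinates the metric is $dt^2+e^{-2t}dx^2$ and $dm=e^{-t}dx\,dt$. The operators
\[
X=e^t\partial_x,\qquad Y=\partial_t-\tfrac12
\]
are antisymmetric on smooth compactly supported functions. They satisfy
\[
\Delta=X^2+Y^2-\tfrac14,\qquad YX-XY=X .
\]
For such a function $g$ we have $(g,Yg)=(Y^2g,Yg)=0$, and
\[
(X^2g,Yg)=-(Xg,YXg)+\|Xg\|^2=\|Xg\|^2 .
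\]
Moreover $\|Yg\|^2\le(-\Delta g,g)$. It follows that
\begin{equation}\label{eq:commutator}
\|Xg\|^2=((\Delta+\Lambda_c)g,Yg)\le\|(\Delta+\Lambda_c)g\|\,(-\Delta g,g)^{1/2}.
\end{equation}
This extends to the domain of $\Delta$, for which these functions are a core.

Fix $\delta>0$ and let $g_n$ be the spectral projection of $f_n$ onto $|\Lambda-\Lambda_c|\le\delta$. On the rest of the spectrum, $F_c-F$ is bounded below by a positive constant. Hence $\|f_n-g_n\|\to0$. By \eqref{eq:commutator},
\[
\|Xg_n\|^2\le\delta\sqrt{\Lambda_c+\delta}.
\]

The flow $\phi_s(x,t)=(x+se^t,t)$ of $X$ preserves $dm$ and moves along horocycles at unit speed. Thus $\|g_n\circ\phi_s-g_n\|\le|s|\,\|Xg_n\|$, and
\[
\Big|\int_D(h-h\circ\phi_s)\,g_n^2\,dm\Big|
=\Big|\int_D h\,(g_n^2-g_n^2\circ\phi_{-s})\,dm\Big|
\le2|s|\,\|h\|_\infty\|Xg_n\| .
\]
Average over $0\le s\le T$ and put $h_T=T^{-1}\int_0^Th\circ\phi_s\,ds$. We obtain
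\[
\limsup_{n\to\infty}\Big|\int_Dhf_n^2\,dm-\av h\Big|
\le\|h_T-\av h\|_\infty+T\|h\|_\infty\,\delta^{1/2}(\Lambda_c+\delta)^{1/4}.
\]
Let $\delta\to0$, and then let $T\to\infty$ using Furstenberg's theorem.
\end{proof}

\subsection*{The eigenvalue problem at a periodic pattern}
The proposition allows us to replace $\sinh^2V$ by its mean in \eqref{eq:sigma}.

\begin{theorem}\label{A}
Let $\Gamma$ be a lattice and let $V_n$ be $\Gamma$-periodic patterns at slopes $\mu_n$, with $\|V_n\|_\infty\to0$ and $\mu_n\to\mu_c$. Then $\kappa(V_n)$ is bounded, $\mu_n>\mu_c$ for large $n$, and
\begin{equation}\label{eq:main}
\sigma(V_n)=\Big(\frac{\mu_n}{\mu_c}-1\Big)\Big(1-\frac{3}{\kappa(V_n)}+o(1)\Big).
\end{equation}
In particular, for large $n$ the patterns are stable if $\limsup\kappa(V_n)<3$ and unstable if $\liminf\kappa(V_n)>3$.
\end{theorem}

\begin{proof}
It suffices to show that every subsequence has a further subsequence along which the conclusions hold. Let $\eps_n=\av{V_n^2}^{1/2}$ and
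\[
\Psi_n=V_n/\eps_n=\mu_nW(\eps_n^{-1}\tanh V_n).
\]
The functions $\eps_n^{-1}\tanh V_n$ are bounded in $L^2(D/\Gamma)$. By compactness we may assume that $\Psi_n\to\Psi$ uniformly. Then $W\Psi=F_c\Psi$, $\av{\Psi^2}=1$ and $\kappa(V_n)\to\kappa(\Psi)$.

Multiply $V_n=\mu_nW\tanh V_n$ by $\Psi/\eps_n$ and take the mean. Since $W$ is symmetric,
\[
\av{\Psi\Psi_n}=\frac{\mu_n}{\mu_c}\Big(\av{\Psi\Psi_n}-\frac{\eps_n^2}{3}\av{\Psi\Psi_n^3}+O(\eps_n^4)\Big),
\]
and therefore
\begin{equation}\label{eq:amplitude}
\frac{\mu_n}{\mu_c}-1=\eps_n^2\Big(\frac{\kappa(\Psi)}{3}+o(1)\Big).
\end{equation}

Let $M_n$ be the supremum in \eqref{eq:sigma} for $V=V_n$. Clearly $M_n\to F_c$. We have $\sinh^2V_n=\eps_n^2(\Psi^2+o(1))$ uniformly on $D$. By the proposition with $h=\Psi^2$, every sequence of unit vectors with $(Wf_n,f_n)\to F_c$ satisfies
\begin{equation}\label{eq:denominator}
1+\int_Df_n^2\sinh^2V_n\,dm=1+\eps_n^2+o(\eps_n^2).
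\end{equation}
First choose $f_n$ with $(Wf_n,f_n)\ge F_c-\eps_n^4$. This gives $M_n\ge F_c(1-\eps_n^2)+o(\eps_n^2)$. Next choose $f_n$ whose quotient in \eqref{eq:sigma} is at least $M_n-\eps_n^4$. The numerators are at most $F_c$ and tend to $F_c$, so \eqref{eq:denominator} gives the opposite inequality. Hence
\begin{equation}\label{eq:growth}
\sigma(V_n)=\frac{\mu_n}{\mu_c}-1-\eps_n^2+o(\eps_n^2).
\end{equation}
Eliminating $\eps_n^2$ between \eqref{eq:amplitude} and \eqref{eq:growth} proves \eqref{eq:main}.
\end{proof}

A branch that bifurcates at a slope $\mu_0>\mu_c$ starts out unstable, because \eqref{eq:sigma} tends to $\mu_0/\mu_c-1$ along it. Exact tuning of the lattice is nevertheless not required for stability. Suppose that $V_n$ solves the equation with connectivity $w_n$, where $w_n\to w$ uniformly with a common exponential bound. Suppose also that $\Lambda_c$ is the only eigenvalue of $D/\Gamma$ at which $F=F_c$. Let $\mu_{c,n}$ be the threshold of $w_n$, and let $\mu_{0,n}=1/F_n(\Lambda_c)$ be the bifurcation point. Now $W_n\to W$ in norm, both on $L^2(D)$ and from $L^2(D/\Gamma)$ to $C(D/\Gamma)$. The proof therefore applies with $\mu_{0,n}$ in \eqref{eq:amplitude} and $\mu_{c,n}$ in \eqref{eq:growth}:
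\[
\sigma(V_n)=\frac{\mu_n}{\mu_{c,n}}-1-\Big(\frac{3}{\kappa(V_n)}+o(1)\Big)\Big(\frac{\mu_n}{\mu_{0,n}}-1\Big).
\]
To leading order, a slightly detuned pattern with $\kappa<3$ becomes stable when $\mu-\mu_c$ exceeds $3(\mu_0-\mu_c)/(3-\kappa)$.

\subsection*{Bifurcation of periodic patterns at the threshold}
A hyperbolic lattice cannot be rescaled to fit a given wave number. We instead vary the shape of a quadrilateral and use the group generated by the reflections in its sides.

\begin{theorem}\label{B}
\begin{itemize}
\item[(i)] For every $\lambda_c\ge0$ there are a lattice $\Gamma$ and $\Gamma$-periodic patterns $V_\mu$, defined for all $\mu>\mu_c$, that tend uniformly to $0$ as $\mu\downarrow\mu_c$.
\item[(ii)] If $0\le\lambda_c\le3$, there is a lattice $\Gamma$ with a supercritical pitchfork branch at $\mu_c$ whose patterns are stable for $\mu$ close to $\mu_c$. If $F(0)<F_c$, they are also asymptotically stable against $\Gamma$-periodic perturbations.
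\item[(iii)] For all $\lambda_c$ outside a countable set, the family in (i) can be chosen so that $V_\mu$ minimizes the energy in its symmetry class and is unstable for $\mu$ close to $\mu_c$.
\end{itemize}
\end{theorem}

The energy is defined in supplementary text S1, where (i) and (iii) are proved. Part (ii) is proved in texts S2 and S3. The periodic eigenfunctions are not known explicitly, so we bound their kurtosis through a spectral gap.

\begin{lemma*}
Let $\Psi$ be periodic, with $-\Delta\Psi=\Lambda\Psi$ and $\av{\Psi^2}=1$. Suppose that the eigenfunction expansion of $\Psi^2-1$ involves only eigenvalues at least $\Lambda'$, where $\Lambda'>2\Lambda$. Then
\begin{equation}\label{eq:kurtosis}
\kappa(\Psi)\le\Big(1-\frac{4\Lambda}{3\Lambda'}\Big)^{-1}<3 .
\end{equation}
\end{lemma*}

\begin{proof}
An integration by parts, familiar from the sum rules of \cite{BH}, gives
\[
\av{|\nabla(\Psi^2)|^2}=\tfrac43\av{\nabla(\Psi^3)\cdot\nabla\Psi}=\tfrac43\Lambda\,\kappa(\Psi).
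\]
The left side is at least $\Lambda'\av{(\Psi^2-1)^2}=\Lambda'(\kappa(\Psi)-1)$.
\end{proof}

\subsection*{The octagonal lattice}
For the octagonal group $\Gamma_8$ of \cite{CF}, the quotient $D/\Gamma_8$ is the Bolza surface. Strohmaier and Uski \cite{SU} computed its spectrum by a method with rigorous error bounds. The first three distinct nonzero eigenvalues are
\begin{equation}\label{eq:bolza}
3.8388\ldots,\qquad 5.3536\ldots,\qquad 8.2495\ldots,
\end{equation}
with multiplicities $3$, $4$ and $2$. The next theorem is the only one that relies on this computation.

\begin{theorem}\label{C}
Every eigenfunction of $D/\Gamma_8$ with eigenvalue $3.8388\ldots$ has kurtosis less than $2.65$. Consequently, if $\Lambda_c$ is this eigenvalue, so that $\lambda_c\approx3.79$, and if $F(0)<F_c$, then all $\Gamma_8$-periodic patterns bifurcating at $\mu_c$ are stable near the bifurcation.
\end{theorem}

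Such branches exist by \cite{CFF}. In text S4 we show that symmetry removes the first two eigenvalues in \eqref{eq:bolza} from the expansion of $\Psi^2$, so that the lemma applies.

\subsection*{Patterns in the whole set of structure tensors}
Write a structure tensor as $e^u\mathcal T$ with $\det\mathcal T=1$. This identifies the set of structure tensors with $D\times\R$, and its affine invariant distance with $\sqrt2$ times the product distance.

Consider \eqref{eq:field} on $D\times\R$, with a continuous kernel $w(d(z,z'),|u-u'|)$ such that $|w(r,s)|\le Ce^{-\beta(r+s)}$, $\beta>1$. We assume that $W$ is a function of the Laplacian: $W\Psi=F(\Lambda)\Psi$ for every bounded solution of $-(\Delta+\partial_u^2)\Psi=\Lambda\Psi$. We keep the hypothesis on the maximum of $F$. Differences of heat kernels, for which $F(\Lambda)=e^{-t_1\Lambda}-\theta e^{-t_2\Lambda}$, provide examples with any prescribed $\Lambda_c$. Stability now refers to $L^2(D\times\R)$.

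\begin{theorem}\label{D}
For every $\Lambda_c\ge1/4$, a supercritical branch of stable periodic patterns bifurcates at $\mu_c$. Its leading term is a multiple of $\Phi(z)\cos ku$, with $\Phi$ nonconstant and $k>0$.
\end{theorem}

\begin{proof}
Text S3 provides a symmetry class of periodic functions on $D$ whose lowest eigenvalue $\Lambda_0\in(0,1/4)$ is simple, with an eigenfunction $\Phi$ such that $\av{\Phi^2}=1$ and $\kappa(\Phi)<3/2$. Put $k=\sqrt{\Lambda_c-\Lambda_0}$. Consider the functions that belong to this class in $z$, are even in $u$, and change sign under $u\mapsto u+\pi/k$. The equation preserves them. Among them the lowest eigenvalue is $\Lambda_c$ and it is simple, with eigenfunction $\Psi=\sqrt2\,\Phi\cos ku$. As in text S3, a branch tangent to $\Psi$ bifurcates at $\mu_c$. Moreover $\kappa(\Psi)=\frac32\kappa(\Phi)<\frac94$.

The proof of Theorem~\ref{A} applies once the proposition is established for $h=\Psi^2$. Inequality \eqref{eq:commutator} holds with $\Delta+\partial_u^2$ in place of $\Delta$, since $(\partial_u^2g,Yg)=0$. The horocyclic means $h_T$ now converge uniformly to $1+\cos2ku$. Take $\delta<1/4-\Lambda_0$. Because $-\Delta\ge1/4$ on $L^2(D)$, the Fourier transform of $g_n$ in $u$ is supported in
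\[
|k'|\le\sqrt{\Lambda_c+\delta-1/4}<k .
\]
This set is disjoint from its translate by $2k$, so $\int g_n^2\cos2ku\,dm\,du=0$. Thus $\int\Psi^2f_n^2\,dm\,du\to1$, as required.
\end{proof}

\section*{Discussion}
The closest earlier work is the classification of octagonal H-planforms by Chossat, Faye and Faugeras \cite{CFF}, completed by Faye and Chossat \cite{FC} and carried over to the Swift--Hohenberg equation in \cite{CFaye}; see also the review \cite{Cho}. Those bifurcation diagrams are obtained on the compact surface $D/\Gamma_8$. Well-posedness, general stability properties of stationary solutions and localized bumps are studied in \cite{FCF}. To our knowledge, the stability of bifurcating H-planforms in $L^2(D)$ had not been determined. Theorem~\ref{B} shows that it is a real constraint. For the same connectivity, two patterns can appear at the same threshold, each preferred within its own symmetry class, while only one of them resists localized disturbances.

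The number $3$ has a Euclidean precedent. It comes from the cubic nonlinearity, and it arises in the same way when one tests a planform against a nonresonant plane wave, as in the cross-roll instability \cite{CH}. In the Euclidean plane this test is only necessary, since resonant waves and slow modulations must be examined separately. Translations also keep $0$ in the spectrum, and the known nonlinear stability results give diffusive decay \cite{Sch}. In $D$ the single test is also sufficient, and the decay is exponential.

The equality in \eqref{eq:commutator} is a commutator identity of the classical Rellich type. The proposition is related to the irreducibility of principal series representations restricted to a lattice, due to Cowling and Steger \cite{CS}. It is also related to the quantum ergodicity theorem of Le Masson and Sahlsten \cite{LS}, which concerns averages over eigenfunctions of large compact surfaces. Fu, Gong and Wang \cite{FGW} prove semiclassical control estimates on covers of a compact surface, and Charles and Lefeuvre \cite{CL} use unique ergodicity of the horocycle flow for magnetic Laplacians. Our application requires the exact limit at a fixed wave number, for every sequence of nearly critical functions.

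Several questions remain. We have not proved that stable periodic patterns exist in $D$ for every $\lambda_c$. The bound $\lambda_c\le3$ comes from our estimates, and Theorem~\ref{C} shows that stable patterns exist beyond it. The case $\kappa=3$ requires the next term in \eqref{eq:main}. We have used the odd sigmoid of \cite{CF}, and a quadratic term would call for a different expansion. Finally, our results do not cover general bounded perturbations that fail to decay at infinity, such as the horocyclic waves of \cite{CF}. Within these limits the model makes a prediction that does not require knowing the lattice: near the threshold, a persistent periodic pattern has kurtosis at most $3$, up to an error that vanishes at the bifurcation.

\section*{Supporting Information}
\subsection*{Supplementary text S1}
We construct the lattices and prove parts (i) and (iii) of Theorem~\ref{B}.

\emph{The quadrilaterals.} Use Fermi coordinates, in which the metric is $d\rho^2+\cosh^2\!\rho\,dx^2$. For $m\in\{3,4\}$ and $a>0$, define $b>0$ by $\sinh a\sinh b=\cos(\pi/m)$, and set
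\[
Q=\{0\le x\le b,\ 0\le\rho\le H(x)\},\qquad\tanh H(x)=\tanh a\cosh x .
\]
This geodesic quadrilateral has three right angles and the angle $\pi/m$ at $(b,c)$, where $c=H(b)$ satisfies $\cosh c=\cosh a/\sin(\pi/m)$ \cite[Theorem 2.3.1]{Bus}. Its area is $\pi/2-\pi/m$. By Poincar\'e's theorem, the reflections in its sides generate a lattice $G$ with fundamental domain $Q$.

Define a character $\chi:G\to\{\pm1\}$ by its values on these reflections. For $m=3$ it is $-1$ on the bottom side only. For $m=4$ it is $-1$ on the bottom and top sides only. This respects the relations of $G$, because sides with different signs meet at an angle $\pi/2$ or $\pi/4$. Put $\Gamma=\ker\chi$.

The \emph{symmetry class} $\mathcal E$ consists of the functions with $f(gz)=\chi(g)f(z)$ for all $g\in G$. Equation \eqref{eq:field} preserves it, since $\tanh$ is odd. The eigenvalues $\Lambda_1(a)<\Lambda_2(a)\le\cdots$ of $-\Delta$ in $\mathcal E$ are those of $Q$ with Dirichlet conditions on the sides where $\chi=-1$ and Neumann conditions on the others. They are continuous in $a$, by the min-max principle applied after mapping $Q$ onto a fixed square.

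\emph{Tuning.} Let $m=4$ and $\Lambda_c>1/4$. We use the standard device of pinching a geodesic. If $f$ vanishes at both ends of a segment $x=\text{const}$ and $g=f\sqrt{\cosh\rho}$, then
\[
\int f_\rho^2\cosh\rho\,d\rho=\int\Big(g_\rho^2+\frac{g^2}{4}+\frac{g^2}{4\cosh^2\rho}\Big)d\rho .
\]
Hence all $\Lambda_j(a)$ exceed $1/4$. Functions of $\rho$ alone, supported in $[a/2,a]$, give
\[
\Lambda_j(a)\le\frac14+\frac1{4\cosh^2(a/2)}+\Big(\frac{2\pi j}{a}\Big)^2 .
\]
Given $a_0$, choose $j$ with $\Lambda_j(a_0)>\Lambda_c$. By continuity, $\Lambda_j(a)=\Lambda_c$ for some $a>a_0$. So $\Lambda_c$ is an eigenvalue in $\mathcal E$ for arbitrarily large $a$. If $\Lambda_c=1/4$, we use instead the quadrilateral of text S3, for which $\Lambda_1(a)=\Lambda_c$. In both cases $W\le F_c$ on $\mathcal E$, and the kernel of $W-F_c$ in $\mathcal E$ is the eigenspace of $\Lambda_c$.

\emph{Proof of (i).} Let $A(v)=\int_0^v\operatorname{artanh}s\,ds$, a continuous and strictly convex function on $[-1,1]$. The \emph{energy} is
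\[
J(v)=\av{A(v)}-\frac\mu2\av{vWv},\qquad v\in\mathcal E,\quad|v|\le1 .
\]
It is weakly lower semicontinuous on a weakly compact subset of $L^2(D/\Gamma)$, so it has a minimizer $v$. Let $v'$ be admissible. Comparing $v$ with $v+t(v'-v)$, using convexity and letting $t\downarrow0$, we find
\[
\av{A(v')-\mu v'Wv}\ge\av{A(v)-\mu vWv}.
\]
The unique minimizer of the left side is $v'=\tanh(\mu Wv)$. Hence $V_\mu=\mu Wv$ is a continuous equilibrium, and $v=\tanh V_\mu$.

For $\mu>\mu_c$, the energy is negative on small nonzero multiples of a critical eigenfunction, so $V_\mu\ne0$. Finally
\[
\av{v^2}+\tfrac13\av{v^2}^2\le\av{v\operatorname{artanh}v}=\mu\av{vWv}\le\frac{\mu}{\mu_c}\av{v^2}.
\]
Thus $\av{v^2}\le3(\mu/\mu_c-1)$, and $V_\mu\to0$ uniformly as $\mu\downarrow\mu_c$.

\emph{Proof of (iii).} Let $m=4$ and $\Lambda_c>1/4$, and take tuned values $a_n\to\infty$. Suppose that each of these quadrilaterals has an eigenfunction $\Psi_n\in\mathcal E$ with eigenvalue $\Lambda_c$, $\av{\Psi_n^2}=1$ and $\kappa(\Psi_n)\le4$. In the coordinates $\xi=x/b$, $\eta=2e^{-\rho}/b$ the metric is
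\[
\frac{d\eta^2}{\eta^2}+\Big(\frac1\eta+\frac{b^2\eta}{4}\Big)^2d\xi^2 .
\]
On each region $\eta\le R$, the quadrilaterals and their metrics converge smoothly to the triangle $Q_\infty=\{0\le\xi\le1,\ \xi^2+\eta^2\ge2\}$ of the Poincar\'e half-plane.

The part of $Q$ where $\eta>R$ has area at most $1/R$. By the Cauchy--Schwarz inequality, the integral of $\Psi_n^2$ over it is $O(R^{-1/2})$, uniformly in $n$. The $\Psi_n$ are also bounded in $H^1$. After straightening the top side, a subsequence converges weakly in $H^1$ and strongly in $L^2$ on each region $\eta\le R$. The limit belongs to $H^1(Q_\infty)$ and is nonzero, since no mass escapes. It is a weak solution of $-\Delta\Psi=\Lambda_c\Psi$, with the Dirichlet condition on the arc and Neumann conditions on the vertical sides.

So $\Lambda_c$ belongs to the point spectrum of one fixed self-adjoint operator, which is a countable set. For any other $\Lambda_c>1/4$, some tuned quadrilateral has $\kappa>4$ on its whole critical eigenspace. Every limit $\Psi$ of the normalized patterns $V_\mu$ lies in this eigenspace, and Theorem~\ref{A} gives instability. \qed

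\subsection*{Supplementary text S2}
Let $\ell$ be the diameter of $Q$ and $\Lambda'$ its first nonzero Neumann eigenvalue. We prove that
\begin{equation}\label{eq:gap}
\Lambda'\ge\frac{\pi^2}{\ell^2}-\frac12 .
\end{equation}
For smooth manifolds with Ricci curvature at least $-1$ this bound is known \cite{SZ}. Since $Q$ has corners we include a proof, by the two-point method of Andrews and Clutterbuck \cite{AC}.

Fix $\eps>0$, and set
\[
\nu=\frac{\pi}{2(\ell+2\eps)},\qquad\omega(r)=\int_0^re^{-s^2/16}\cos\nu s\,ds .
\]
On $[0,\ell+2\eps]$ we have $\omega'\ge0$ and $(4\omega''+r\omega')'=(\frac12-4\nu^2-\frac{r^2}{16})\,\omega'$. Integration gives
\[
4\omega''+r\omega'\le-(4\nu^2-\tfrac12)\,\omega .
\]

Extend a Neumann eigenfunction $f$ for $\Lambda'$ by reflection to a smooth $G$-invariant eigenfunction on $D$. Let $C>0$ be the least constant such that
\[
f(z)-f(z')\le C\,\omega(d(z,z')+\eps)
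\]
on $Q\times Q$. Equality holds at some pair at distance $r\in(0,\ell]$. The folding map $D\to Q$ preserves $f$ and does not increase distances. The inequality therefore holds for all pairs in $D$ at distance at most $\ell+\eps$.

We vary the extremal pair in two ways. Moving both points apart at unit speed along their geodesic changes the distance to $r+2s$. Moving them at unit speed along the perpendicular geodesics, to the same side, gives a distance $r_s$ with $\sinh(r_s/2)=\cosh s\,\sinh(r/2)$. At $s=0$ its first derivative vanishes and its second derivative is $2\tanh(r/2)\le r+\eps$. Adding the two second derivative conditions, with $\omega$ evaluated at $r+\eps$, we get
\[
-\Lambda'C\omega=\Delta f(z)-\Delta f(z')\le C\big(4\omega''+(r+\eps)\omega'\big)\le-C(4\nu^2-\tfrac12)\,\omega .
\]
Letting $\eps\to0$ proves \eqref{eq:gap}. \qed

\subsection*{Supplementary text S3}
We prove part (ii) of Theorem~\ref{B}. Here $m=3$, so $Q$ has area $\pi/6$, and $1/4\le\Lambda_c\le5/2$.

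\emph{Tuning the lowest eigenvalue.} We have
\begin{equation}\label{eq:ground}
\frac{\pi^2}{4c^2\cosh c}\le\Lambda_1(a)\le\frac{\pi^2}{4a^2},
\qquad\text{and}\qquad
\Lambda_1(a)\le\frac{3b}{2-6b}\quad\text{if }b<\tfrac13 .
\end{equation}
The lower bound is the one-dimensional Poincar\'e inequality on the segments $x=\text{const}$, whose lengths are at most $c$ and on which $1\le\cosh\rho\le\cosh c$. For the first upper bound use the test function $\sin(\pi\min(\rho,a)/2a)$, together with $\int_0^a\cos(\pi\rho/a)\cosh\rho\,d\rho<0$. For the second use $\tanh\rho$. Its Dirichlet integral is at most $\pi b/4$, and its squared norm is at least $\pi/6-\pi b/2$.

At $a=1/2$ we have $c<0.76$ and $\cosh c<1.31$, so $\Lambda_1>3$. At $a=9/4$ we have $b<1/9$, so $\Lambda_1<1/4$. We may therefore choose $a\in(1/2,9/4)$ with $\Lambda_1(a)=\Lambda_c$.

\emph{The gap.} The diameter of $Q$ is attained at a pair of vertices. Each side is a leg of a right triangle whose hypotenuse joins $(0,0)$ to $(b,c)$. This diagonal has hyperbolic cosine $\cosh b\cosh c$, and the other one has the smaller value $\cosh b\cosh a$. Thus
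\[
\cosh\ell=\tfrac{2}{\sqrt3}\cosh a\cosh b,\qquad
3\cosh^2\ell=5+4\sinh^2a+\frac1{\sinh^2a}.
\]
The last expression is convex in $\sinh^2a$, so on any interval of values of $a$ the diameter is largest at an endpoint. Also $\ell>a$ and
\[
\ell'\tanh\ell=\tanh a+b'\tanh b<\tanh\ell ,
\]
so $\ell'<1$ and $\ell/a$ decreases. Direct evaluation gives
\[
\ell(\tfrac12)<1.20,\qquad\ell(1)<1.28,\qquad\ell(\tfrac32)<1.69,\qquad\ell(\tfrac94)<2.41 .
\]

We claim that $\Lambda'>2\Lambda_c$. If $1/2\le a\le1$, then \eqref{eq:gap} gives $\Lambda'>5.5>2\Lambda_c$. If $a\ge1$, by \eqref{eq:gap} and \eqref{eq:ground} it is enough to check that $(\ell/a)^2+(\ell/\pi)^2<2$. The left side is at most
\[
1.28^2+(1.69/\pi)^2<1.93\ \text{ on }[1,\tfrac32],\qquad
(1.69/1.5)^2+(2.41/\pi)^2<1.86\ \text{ on }[\tfrac32,\tfrac94].
\]
This proves the claim. Let $\Psi\in\mathcal E$ be the normalized lowest eigenfunction. Its square is $G$-invariant, so it expands in Neumann eigenfunctions of $Q$. The lemma gives $\kappa(\Psi)<3$.

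\emph{The branch.} On the continuous functions of $\mathcal E$, the operator $1-\mu_cW$ is Fredholm of index zero, and its kernel is spanned by $\Psi$. Its range is orthogonal to $\Psi$, so it does not contain $W\Psi=F_c\Psi$. These are the hypotheses of the theorem on bifurcation from a simple eigenvalue \cite{CR1}, which gives a smooth branch $V=\eps\Psi+o(\eps)$. The branch is a pitchfork because the equation is odd. It is supercritical and stable by Theorem~\ref{A}.

Every $\Gamma$-periodic function is the sum of an element of $\mathcal E$ and a $G$-invariant function. The eigenvalues on $G$-invariant functions are $0$ and numbers greater than $2\Lambda_c$. If $F(0)<F_c$, then $0$ is a simple eigenvalue of $-1+\mu_cW$ on $C(D/\Gamma)$, and the rest of its spectrum is negative. By exchange of stability \cite{CR2}, the supercritical branch is asymptotically stable in $C(D/\Gamma)$. \qed

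For Theorem~\ref{D}, take $a=9/4$, $\Lambda_0=\Lambda_1(a)$, and let $\Phi$ be the normalized lowest eigenfunction. Then $\Lambda_0<1/4$, while $\Lambda'>1$ by \eqref{eq:gap}. Hence $\kappa(\Phi)<3/2$ by \eqref{eq:kurtosis}.

\subsection*{Supplementary text S4}
We prove Theorem~\ref{C}, using the classical description of the Bolza surface; see \cite{CFF} for its symmetries. The rotation $z\mapsto-z$ induces its hyperelliptic involution $\iota$. Its orientation preserving isometries form the group ${\rm GL}(2,\mathbb F_3)$, which contains a quaternion group of order $8$ with central element $\iota$. The quotient by $\iota$ is a sphere, tiled as an octahedron by eight triangles with angles $\pi/4$. The three coordinate reflections $R_1,R_2,R_3$ of the octahedron are commuting isometries of this quotient.

Let $E_1$ and $E_2$ be the eigenspaces of the first two eigenvalues in \eqref{eq:bolza}. Let $j_0<2.405$ and $j_1<3.832$ be the first positive zeros of the Bessel functions $J_0$ and $J_1$. We write $(\rho,\vartheta)$ for geodesic polar coordinates.

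\emph{The space $E_1$.} A hemisphere bounded by the mirror of $R_i$ contains the disk of radius $r$ about its central vertex, where $\cosh r=\cos(\pi/4)/\sin(\pi/8)$ and $r=1.224\ldots$. The test function $J_0(j_0\rho/r)$ bounds the first Dirichlet eigenvalue of the hemisphere by
\[
\frac{\sinh r}{r}\,\frac{j_0^2}{r^2}<5 .
\]
Extend the first Dirichlet eigenfunction oddly across the mirror and lift it to the surface. By \eqref{eq:bolza} the result $\Psi_i$ lies in $E_1$. It is odd under $R_i$. It is even under the other two reflections, because the first Dirichlet eigenfunction is positive and unique up to a factor.

The three functions $\Psi_i$ are therefore orthogonal, and they span $E_1$. Every element of $E_1$ is thus invariant under $\iota$ and odd under $R_1R_2R_3$. In particular $\Psi^2\perp E_1$ for all $\Psi\in E_1$.

\emph{The space $E_2$.} The fundamental octagon contains the disk of radius $r'$ about the origin, where $\cosh r'=1+\sqrt2$ and $r'=1.528\ldots$. On this disk consider the test function
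\[
(\rho/\sinh\rho)^{1/2}J_1(j_1\rho/r')\cos\vartheta ,
\]
which is odd under $\iota$. On functions proportional to $\cos\vartheta$, multiplication by $\sqrt{\sinh\rho}$ transforms $-\Delta$ into $-\partial_\rho^2+\frac14+\frac{3}{4\sinh^2\rho}$. Since $\sinh\rho\ge\rho$, the Rayleigh quotient is at most
\[
\tfrac14+(j_1/r')^2<6.6 .
\]
So there is an $\iota$-odd eigenfunction with eigenvalue less than $6.6$. It is neither constant nor in $E_1$, so it lies in $E_2$.

The quaternion group makes the $\iota$-odd part of $E_2$ a vector space over the quaternions. Its real dimension is then a positive multiple of $4$, so it is all of $E_2$. Hence $\Psi^2\perp E_2$ for all $\Psi\in E_1$.

We may now apply \eqref{eq:kurtosis} with $\Lambda'=8.24$:
\[
\kappa(\Psi)\le\Big(1-\frac{4\times3.84}{3\times8.24}\Big)^{-1}<2.65 .
\]
Under the hypotheses of the theorem, the kernel of $W-F_c$ on $D/\Gamma_8$ is $E_1$. Every limit $\Psi$ in the proof of Theorem~\ref{A} therefore lies in $E_1$, and stability follows. \qed

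\end{document}
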